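\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\idot}{{\bullet}}

\title{An elementary proof of the non-commutative\\ Cartier isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

Let $k$ be a perfect field of characteristic $p>0$, and let $A$ be a
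smooth commutative $k$-algebra of finite type. Write $\Omega^n$ for
its space of $n$-forms, and $B\Omega^n \subset Z\Omega^n$ for the
exact and the closed ones. Cartier's theorem provides an exact
sequence
\begin{equation}\label{classical}
\begin{CD}
0 @>>> B\Omega^n @>>> Z\Omega^n @>{C_{cl}}>> \Omega^n @>>> 0.
\end{CD}
\end{equation}
By the Hochschild-Kostant-Rosenberg theorem, $\Omega^\idot$ is the
Hochschild homology $HH_\idot(A)$, and the de Rham differential then
becomes the Connes-Tsygan differential $B$.

Both $HH_\idot(A)$ and $B$ make sense for every associative unital
$k$-algebra, and Kaledin \cite{K1} proved that for odd $p$, so does
\eqref{classical}. He found functorial groups and maps
$$
\begin{CD}
BHH_\idot(A) @>{\xi}>> ZHH_\idot(A) @>{\zeta}>> HH_\idot(A)
@>{\beta}>> BHH_{\idot+1}(A)
\end{CD}
$$
with $\zeta\xi\beta=B$, and a Frobenius-semilinear map $C$ in a long
exact sequence
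$$
\begin{CD}
BHH_\idot(A) @>{\xi}>> ZHH_\idot(A) @>{C}>> HH_\idot(A) @>>>
BHH_{\idot-1}(A).
\end{CD}
$$
He also proved that for smooth commutative $A$, this sequence is
\eqref{classical}.

\medskip

Here we give a short proof of both statements. Let $\sigma$ be the
cyclic permutation of $A^{\otimes p}$, let $E$ be the Hochschild
complex of $A^{\otimes p}$ twisted by $\sigma$, and put $x=1-\sigma$.
The cone of $x$ is a mixed complex. It contains the cones of the four
maps
$$
(x^{p-1}E \to 0) \subset (x^{p-2}E \to x^{p-1}E) \subset
(\Ker x^2 \to \Ker x) \subset (E \to \Ker x^{p-1}),
$$
and $BHH_\idot(A)$, $ZHH_\idot(A)$ are the cyclic homology of the
first and of the last cone. Every Jordan block of $x$ has size $1$ or
$p$. Inspecting these two blocks shows that the outer inclusions are
quasiisomorphisms, and that the quotient in the middle computes
$HH_\idot(A)$. This is the Cartier sequence. Since $C$ is now an
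explicit quotient map, we can compare it with $C_{cl}$ by evaluating
it on one explicit cycle for each form $a_0da_1\wedge\dots\wedge da_n$.

In \cite{K1}, the map $C$ is built in the derived category of cyclic
modules, by truncating a coaction of the homology of $\Z/p\Z$ on a
derived Kan extension. The comparison there passes through the
K\"unneth formula, monoid algebras and algebraic tori. We need none of
these steps. Apart from textbook facts about Hochschild complexes, we
only quote the theorems of Cartier and of Hochschild, Kostant and
Rosenberg, which are needed to state the comparison.

Kaledin later extended his method to DG algebras \cite{K2}, treated
$p=2$ by means of trace functors \cite[Section 4]{K3}, and gave a
variant in which an action on relative Tate cohomology replaces the
coaction \cite{K5}. Related forms of the Cartier isomorphism have been
obtained from topological Hochschild homology by Mathew \cite{Mat} and
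Mao \cite{Mao}. We keep to the generality of \cite{K1}, and do not
discuss DG algebras, the prime $2$, or the conjugate spectral
sequence.

Several of our ingredients are borrowed. The use of $p$-fold
subdivision and of the trace map $x^{p-1}$, Lemma~\ref{psi.le}, and
the induction on the degree in Section~\ref{comp.sec} come from
\cite{K1}, and our explicit cycles adapt the diagonal map used there
for monoid algebras. Parachain complexes are due to Getzler and Jones
\cite{GJ}. The cone of $1-\sigma$ is familiar from crossed products by
$\Z$ \cite{Ne}, and a relative of it occurs in
\cite[Subsection 1.3]{K4}. Lemma~\ref{h.le} is a form of edgewise
subdivision \cite{BHM}; for its expression through twisted Hochschild
homology, see \cite{EO}. We prove all of these in the form we need.
What seems to be new is the use of the two middle cones above, and the
direct comparison that they allow.

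\medskip

Section~\ref{pre.sec} deals with cones, and Section~\ref{alg.sec} with
the complex $E$. The Cartier sequence is Theorem~\ref{car.thm} in
Section~\ref{car.sec}, and the comparison with \eqref{classical} is
Theorem~\ref{comp.thm} in Section~\ref{comp.sec}. The proof is
complete at that point. Section~\ref{orig.sec} is a supplement, in
which we check that our groups and maps are those of \cite{K1}.

\section{Preliminaries.}\label{pre.sec}

All complexes are complexes of $k$-vector spaces in non-negative
homological degrees. A {\em parachain complex} is a graded space $W$
with operators $b$, $B$ of degrees $-1$, $1$ such that $b^2=B^2=0$.
The operator
$$
x=bB+Bb
$$
then commutes with $b$ and $B$. We write $H_\idot(W)$ for the homology
of $b$. If $x=0$, then $W$ is a {\em mixed complex}, and its
{\em cyclic homology} $HC_\idot(W)$ is the homology of
$$
W[u]=\bigoplus_{i\geq0}Wu^i,\qquad D(wu^i)=(bw)u^i+(Bw)u^{i-1},
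$$
where $\deg u=2$, and the second term is omitted for $i=0$.

\begin{defn}
A {\em pair} $(W,V)$ consists of a parachain complex $W$ and a graded
subspace $V\subset W$ that is stable under $b$, $B$ and contains $xW$.
Its {\em cone} is the graded space $K(W,V)_n=V_n\oplus W_{n-1}$ with
the operators
$$
\bb(v,w)=(bv+xw,\,-bw),\qquad \BB(v,w)=(Bv,\,-v-Bw).
$$
\end{defn}

Clearly $\bb^2=\BB^2=0$, and the expressions
$$
\begin{aligned}
\bb\BB(v,w)&=(bBv-xv-xBw,\ bv+bBw),\\
\BB\bb(v,w)&=(Bbv+Bxw,\ -bv-xw+Bbw)
\end{aligned}
$$
add up to zero. So the cone is a mixed complex, and we can put
$$
\cH_\idot(W,V)=HC_\idot(K(W,V)).
$$
A short exact sequence of pairs gives a long exact sequence of these
groups.

\begin{lemma}\label{cone.le}
\begin{enumerate}
\item[{\rm(i)}] The map $v\mapsto(v,0)$ induces an isomorphism
$H_\idot(W)\cong\cH_\idot(W,W)$.
\item[{\rm(ii)}] A map of pairs that is bijective on the kernel and on
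the cokernel of $x:W\to V$ induces an isomorphism on $\cH_\idot$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $W$ with the $\bb$-subcomplex of elements $(v,0)$. Since
$\BB(v,0)=(Bv,-v)$, the map $\BB$ is injective on $W$, and
$K(W,W)=W\oplus\BB W$. Therefore $K(W,W)[u]$ is the direct sum of $W$
and of the complexes $Wu^{i+1}\oplus(\BB W)u^i$, $i\geq0$. Each of the
latter is the cone of an isomorphism. This proves (i).

The complex $(K(W,V),\bb)$ is the total complex of a bicomplex with
rows $x:W_n\to V_n$. A map as in (ii) is a quasiisomorphism on rows,
hence a quasiisomorphism for $\bb$. It is then a quasiisomorphism for
$D$, because the filtration by powers of $u$ is finite in each degree.
\end{proof}

\section{Twisted Hochschild complex.}\label{alg.sec}

Let $R$ be an associative unital $k$-algebra with an automorphism
$\sigma$. Write $(r_0,\dots,r_n)$ for $r_0\otimes\dots\otimes r_n$,
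let $\sigma$ act on $R^{\otimes n+1}$ diagonally, and put
$$
\begin{aligned}
b'(r_0,\dots,r_n)&=\textstyle\sum_{i=0}^{n-1}
(-1)^i(r_0,\dots,r_ir_{i+1},\dots,r_n),\\
b(r_0,\dots,r_n)&=b'(r_0,\dots,r_n)
+(-1)^n(\sigma(r_n)r_0,r_1,\dots,r_{n-1}),\\
t(r_0,\dots,r_n)&=(-1)^n(\sigma(r_n),r_0,\dots,r_{n-1}),\\
s(r_0,\dots,r_n)&=(1,r_0,\dots,r_n),
\end{aligned}
$$
with $b=b'=0$ for $n=0$. Let $\nu=1+t+\dots+t^n$ and $B=s\nu$. The
usual identities $b^2=0$, $\nu b=b'\nu$ and $bs+sb'=1-t$ hold term by
term. The only change from the untwisted case is that
$t^{n+1}=\sigma$, so that
$$
bB+Bb=(bs+sb')\nu=(1-t)\nu=1-\sigma.
$$
The operators $b$, $B$ descend to the normalized complex
$$
CH_n(R,\sigma)=R\otimes(R/k)^{\otimes n},
$$
which has the same $b$-homology, and on which $B^2=0$. Thus
$CH_\idot(R,\sigma)$ is a parachain complex with $x=1-\sigma$. For
$\sigma=\id$ it is the usual mixed complex $CH_\idot(R)$. Its homology
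is $HH_\idot(R)$, and $B$ induces the Connes-Tsygan differential.

\medskip

From now on, $k$ is perfect of characteristic $p>0$, and $A$ is an
associative unital $k$-algebra. We put
$$
E=CH_\idot(A^{\otimes p},\sigma),\qquad
\sigma(a_1\otimes\dots\otimes a_p)=a_p\otimes a_1\otimes\dots\otimes
a_{p-1}.
$$
On $E$ we have $x^p=0$, and we write
$$
N=x^{p-1}=1+\sigma+\dots+\sigma^{p-1},\qquad I=\Ker x/NE.
$$
The complex $E$ is related to $CH_\idot(A)$ in two ways.

\begin{lemma}\label{psi.le}
\begin{enumerate}
\item[{\rm(i)}] As a $k[x]$-module, $E_n$ is a direct sum of copies of
$k=k[x]/x$ and $F=k[x]/x^p$.
\item[{\rm(ii)}] The formula $\psi(a_0,\dots,a_n)=(a_0^{\otimes
p},\dots,a_n^{\otimes p})$ defines a Frobenius-semilinear isomorphism
of complexes $\psi:CH_\idot(A)\to I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of $A$ containing $1$. It gives monomial bases of
$CH_n(A)$ and of $E_n$, and $\sigma$ permutes the second one. An orbit
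has $1$ or $p$ elements, so it spans a copy of $k$ or of $F$. This
proves (i). On $F$ we have $\Ker x=NF$, so the $\sigma$-fixed
monomials form a basis of $I_n$.

The mixed terms in the expansion of $(a+a')^{\otimes p}$ fall into
free orbits, so their sum lies in $NA^{\otimes p}$. Since the other
entries are fixed by $\sigma$, the formula for $\psi$ is additive
modulo $NE$ in each $a_i$. It is also Frobenius-semilinear in each
$a_i$, and it vanishes if $a_i=1$ for some $i\geq1$. So $\psi$ is well
defined. It commutes with $b$ because $a\mapsto a^{\otimes p}$ is
multiplicative and takes $\sigma$-fixed values. It sends the monomial
basis of $CH_n(A)$ bijectively to our basis of $I_n$, and as $k$ is
perfect, it is an isomorphism.
\end{proof}

For the second relation, let $r_i=a_{i,1}\otimes\dots\otimes a_{i,p}$,
let $m_j=a_{0,j}a_{1,j}\cdots a_{n,j}$, and define a map of complexes
$h:E\to CH_\idot(A)$ by
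\begin{equation}\label{h.eq}
h(r_0,\dots,r_n)=(m_1\cdots m_{p-1}a_{0,p},\,a_{1,p},\dots,a_{n,p}).
\end{equation}
Note that $NB$ anticommutes with $b$, since $Nx=0$.

\begin{lemma}\label{h.le}
The map $h$ induces an isomorphism $H_\idot(E)\cong HH_\idot(A)$, and
this isomorphism takes $NB$ to the Connes-Tsygan differential.
\end{lemma}

\begin{proof}
We may use unnormalized chains in the source. Let $P$ be the
simplicial bar resolution of $A$, $P_n=A^{\otimes n+2}$. The
augmentation $P\to A$ is a simplicial homotopy equivalence of right
$A$-modules. Hence for every simplicial left $A$-module $M$, the map
$P\otimes_AM\to M$ from the degreewise tensor product is a homotopy
equivalence. Augmenting the first $p-1$ of $p$ factors, we obtain a
quasiisomorphism $P\otimes_A\dots\otimes_AP\to P$. Both sides are
complexes of free bimodules, so it remains a quasiisomorphism under
the functor $M\mapsto M/[A,M]$. The resulting map is $h$, if we let
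$(r_0,\dots,r_n)$ correspond to the tensor product of the elements
$(a_{0,j},\dots,a_{n,j},1)\in P_n$, $1\leq j\leq p$.

For the second claim we use acyclic models. The map $f=hNB-Bh$
anticommutes with $b$. It suffices to find linear maps
$g_n:A^{\otimes p(n+1)}\to CH_{n+2}(A)$, natural in $A$, such that
$bg_n=f+g_{n-1}b$, where $g_{-1}=0$. Suppose they are found in degrees
less than $n$. Let $T$ be the free algebra on $p(n+1)$ letters, let
$w\in T^{\otimes p(n+1)}$ be the tensor product of the letters, and
put $y=(f+g_{n-1}b)(w)\in CH_{n+1}(T)$.

We claim that $y$ is a boundary. If $n\geq1$, then
$by=(bf+fb)(w)=0$, and a free algebra has no Hochschild homology in
degrees $\geq2$ \cite[Theorem 3.1.4]{Lo}. If $n=0$ and the letters are
$a_1,\dots,a_p$, then
$$
y=\sum_{j=1}^p(a_{j+1}\cdots a_pa_1\cdots a_{j-1},\,a_j)
-(1,\,a_1\cdots a_p),
$$
and the claim follows from the Leibniz rule
$(c,aa')=(ca,a')+(a'c,a)-b(c,a,a')$.

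So $y=bz$. Since $b$ preserves the degree in each letter, we may take
$z$, like $y$, of degree $1$ in each letter. Substituting elements of
$A$ for the letters in $z$ defines $g_n$.
\end{proof}

\section{Cartier isomorphism.}\label{car.sec}

By Lemmas \ref{cone.le}~(i) and \ref{h.le}, the map $h$ identifies
$\cH_\idot(E,E)$ with $HH_\idot(A)$. The formula $(v,w)\mapsto(0,Nv)$
defines a map of degree $1$
\begin{equation}\label{beta.eq}
K(E,E)\longrightarrow K(NE,0),
\end{equation}
and this map anticommutes with $\bb$ and $\BB$ because $Nx=0$.

\begin{defn}\label{BZ.def}
We put
$$
BHH_\idot(A)=\cH_\idot(NE,0),\qquad ZHH_\idot(A)=\cH_\idot(E,\Ker N).
$$
The maps $\xi:BHH_\idot(A)\to ZHH_\idot(A)$ and
$\zeta:ZHH_\idot(A)\to HH_\idot(A)$ are induced by the inclusions
$(NE,0)\subset(E,\Ker N)\subset(E,E)$. The map
$\beta:HH_\idot(A)\to BHH_{\idot+1}(A)$ is induced by \eqref{beta.eq}.
\end{defn}

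\begin{theorem}\label{car.thm}
Let $A$ be an associative unital algebra over a perfect field $k$ of
odd characteristic $p$.
\begin{enumerate}
\item[{\rm(i)}] The composition $\zeta\xi\beta$ is the Connes-Tsygan
differential, and there is a natural long exact sequence
\begin{equation}\label{z.seq}
ZHH_n(A)\xrightarrow{\zeta}HH_n(A)\xrightarrow{\beta}BHH_{n+1}(A)
\to ZHH_{n-1}(A)\xrightarrow{\zeta}\cdots.
\end{equation}
\item[{\rm(ii)}] There is a natural long exact sequence
\begin{equation}\label{car.seq}
BHH_n(A)\xrightarrow{\xi}ZHH_n(A)\xrightarrow{C}HH_n(A)
\to BHH_{n-1}(A)\xrightarrow{\xi}\cdots,
\end{equation}
where $C(\lambda^pz)=\lambda C(z)$ for $\lambda\in k$.
\item[{\rm(iii)}] Let $v\in E_n$ satisfy $bv=xv=0$, and let $z\in
ZHH_n(A)$ be the class of $(v,0)$. Then $\zeta(z)$ is the class of
$h(v)$, and $C(z)$ is the class of $\psi^{-1}(v\bmod NE)$.
\end{enumerate}
\end{theorem}

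\begin{proof}
The map \eqref{beta.eq} is surjective with kernel $K(E,\Ker N)$, and
this gives \eqref{z.seq}. If $v\in E$ is a cycle, then $\zeta\xi\beta$
sends the class of $(v,0)$ to the class of $(0,Nv)$. In $K(E,E)[u]$ we
have
$$
D\bigl((Nv,0)u\bigr)=(NBv,0)-(0,Nv),
$$
so (i) follows from Lemma~\ref{h.le}.

For (ii), consider the four pairs $Q_1\subset Q_2\subset Q_3\subset
Q_4$ in the first column of the table below. They are natural in $A$.
In each degree they split along the decomposition of
Lemma~\ref{psi.le}~(i), and the other two columns give their
components.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
&\text{in }F=k[x]/x^p&\text{in }k\\ \hline
Q_1=(NE,\ 0)&(x^{p-1}F,\ 0)&(0,0)\\
Q_2=(x^{p-2}E,\ NE)&(x^{p-2}F,\ x^{p-1}F)&(0,0)\\
Q_3=(\Ker x^2,\ \Ker x)&(x^{p-2}F,\ x^{p-1}F)&(k,k)\\
Q_4=(E,\ \Ker N)&(F,\ xF)&(k,k)
\end{array}
$$
The entry $(0,0)$ for $Q_2$ is the one place where we use $p\neq2$.

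For every pair $(W,V)$ in the middle column, $x:W\to V$ is surjective
with kernel $x^{p-1}F$. In the last column, the first two pairs are
equal, and so are the last two. Lemma~\ref{cone.le}~(ii) therefore
applies to $Q_1\subset Q_2$ and to $Q_3\subset Q_4$, and gives
$$
BHH_\idot(A)\cong\cH_\idot(Q_2),\qquad
\cH_\idot(Q_3)\cong ZHH_\idot(A).
$$
The two middle rows show that the natural map $I\to\Ker x^2/x^{p-2}E$
is bijective. So we have a short exact sequence of pairs
\begin{equation}\label{ses}
0\longrightarrow Q_2\longrightarrow Q_3\longrightarrow(I,I)
\longrightarrow0.
\end{equation}
By Lemmas \ref{cone.le}~(i) and \ref{psi.le}~(ii), $\psi^{-1}$
identifies $\cH_\idot(I,I)\cong H_\idot(I)$ with $HH_\idot(A)$. The
long exact sequence of \eqref{ses} is then \eqref{car.seq}, and this
defines $C$.

In (iii), the cycle $(v,0)$ already lies in $K(Q_3)$, so both formulas
hold by construction.
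\end{proof}

\section{Comparison.}\label{comp.sec}

Now let $A$ be commutative, smooth and of finite type over $k$. For
elements $r_0,\dots,r_n$ of any algebra, put
$$
\alt(r_0,\dots,r_n)=\sum_{\pi\in S_n}\sgn(\pi)\,
(r_0,r_{\pi(1)},\dots,r_{\pi(n)}).
$$
We use the two classical theorems in the following form.
\begin{itemize}
\item Sending $a_0da_1\wedge\dots\wedge da_n$ to the class of
$\alt(a_0,\dots,a_n)$ defines an isomorphism $\Omega^n\cong HH_n(A)$
(\cite{HKR}, \cite[Theorem 3.4.4]{Lo}).
\item There is an exact sequence \eqref{classical} of abelian groups
in which
\begin{equation}\label{Ccl}
C_{cl}\bigl(a_0^p(a_1\cdots a_n)^{p-1}da_1\wedge\dots\wedge da_n\bigr)
=a_0\,da_1\wedge\dots\wedge da_n
\end{equation}
for all $a_0,\dots,a_n\in A$ (\cite[Theorem 7.2]{Katz}).
\end{itemize}
We identify $HH_n(A)$ with $\Omega^n$ by the first of these. Every
ordering of $0,\dots,n$ is, in a unique way, a rotation of an ordering
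that starts with $0$. Hence
$B\alt(a_0,\dots,a_n)=\alt(1,a_0,\dots,a_n)$, that is, $B=d$.

\begin{theorem}\label{comp.thm}
Let $p$ be odd. For every $n$, the maps $\zeta\xi$ and $\zeta$ give
isomorphisms
$$
BHH_n(A)\cong B\Omega^n,\qquad ZHH_n(A)\cong Z\Omega^n.
$$
Under these isomorphisms, $\xi$ and $\zeta$ are the inclusions,
$\beta$ is the surjection $d$, and $C=C_{cl}$. The connecting map in
\eqref{car.seq} is zero.
\end{theorem}

The proof rests on one computation.

\begin{lemma}\label{lift.le}
For every $\omega\in\Omega^n$, there is a class $z\in ZHH_n(A)$ such
that $C(z)=C_{cl}(\zeta(z))=\omega$.
\end{lemma}

\begin{proof}
By additivity, we may take $\omega=a_0da_1\wedge\dots\wedge da_n$. Put
$$
v=\alt(a_0^{\otimes p},\dots,a_n^{\otimes p})\in E_n.
$$
The elements $a_i^{\otimes p}$ are fixed by $\sigma$, so $xv=0$. They
also commute, so $bv=0$: the inner faces cancel in pairs, and the
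first face cancels the last. Let $z$ be the class of $(v,0)$. We have
$v\bmod NE=\psi(\alt(a_0,\dots,a_n))$, and by \eqref{h.eq},
$$
h(v)=\alt\bigl(a_0^p(a_1\cdots a_n)^{p-1},a_1,\dots,a_n\bigr).
$$
Now apply Theorem~\ref{car.thm}~(iii) and \eqref{Ccl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp.thm}]
By Lemma~\ref{lift.le}, $C$ is surjective in all degrees, so the
connecting map in \eqref{car.seq} vanishes. Also,
$d\zeta=\zeta\xi\beta\zeta=0$, so $\zeta$ takes values in closed
forms. We prove the following by induction on $n$:
\begin{itemize}
\item[$(*)_n$] $\zeta\xi$ maps $BHH_n(A)$ isomorphically onto
$B\Omega^n$, and $\zeta$ is injective on $ZHH_{n-1}(A)$.
\end{itemize}
For $n=0$, all three groups are zero. Assume $(*)_n$, and consider the
diagram with exact rows
$$
\begin{CD}
0 @>>> BHH_n(A) @>{\xi}>> ZHH_n(A) @>{C}>> \Omega^n @>>> 0\\
@. @V{\zeta\xi}VV @V{\zeta}VV @|\\
0 @>>> B\Omega^n @>>> Z\Omega^n @>{C_{cl}}>> \Omega^n @>>> 0.
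\end{CD}
$$
The maps $C$ and $C_{cl}\zeta$ both vanish on the image of $\xi$, and
they agree on the classes of Lemma~\ref{lift.le}. These elements
together generate $ZHH_n(A)$, so the diagram commutes. By the five
lemma, $\zeta:ZHH_n(A)\to Z\Omega^n$ is bijective.

By \eqref{z.seq}, the map $\beta:\Omega^n\to BHH_{n+1}(A)$ then has
kernel $Z\Omega^n$, and it is surjective because $\zeta$ is injective
on $ZHH_{n-1}(A)$. Since $\zeta\xi\beta=d$, the map $\zeta\xi$ sends
$BHH_{n+1}(A)\cong\Omega^n/Z\Omega^n$ isomorphically onto
$B\Omega^{n+1}$. This is $(*)_{n+1}$. So the diagram is an isomorphism
of exact sequences for every $n$, and the theorem follows.
\end{proof}

\section{The original construction.}\label{orig.sec}

Nothing above depends on this section. Its subject is the definitions
of \cite{K1}, so here we use the constructions of that paper freely.

\begin{prop}
For odd $p$ and any $A$, the groups of Definition~\ref{BZ.def} are
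naturally isomorphic to those of \cite[Definition 4.3]{K1}. With the
same sign convention for $B$, the isomorphisms respect $\xi$, $\zeta$,
$\beta$ and $C$.
\end{prop}

\begin{proof}
{\em The groups.} The complex $E$ is the normalization of the
$\Lambda_p$-module $i_p^*A_\sharp$ of \cite{K1}. Normalization is
exact, and we use the same letter for a $\Lambda_p$-module $W$ and for
its parachain complex. Let $\K(W)$ be the two-term complex of cyclic
modules denoted $\pi^p_!\K_\idot(W)$ in \cite{K1}. It is the cellular
complex of a circle with coefficients in the local system $W$, and its
homology is $W/xW$ in degree $0$ and $\Ker x$ in degree $1$. For a
submodule $V\supset xW$, let $\K(W,V)$ be the kernel of $\K(W)\to
W/V$. Kaledin's complex $Z\K^p_\idot(A_\sharp)$ is $\K(E,\Ker N)$, and
his $B\K^p_\idot(A_\sharp)$ is the quasiisomorphic subcomplex
$NE[1]\subset\K(NE,0)$. His groups are the cyclic homology of these
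complexes.

The base vertex of the circle gives a simplicial map $W\to\K(W)$. It
induces the isomorphism $H_\idot(W)\cong HC_\idot(\K(W))$ that enters
the definition of $\zeta$ in \cite{K1}. Since $K(W,W)=W\oplus\BB W$,
this map extends uniquely to a map of mixed complexes from $K(W,W)$ to
the normalization of $\K(W)$. The extension commutes with the
projections to $W/V$. By Lemma~\ref{cone.le}~(i) and the five lemma,
we get an isomorphism
$$
\cH_\idot(W,V)\cong HC_\idot(\K(W,V)),
$$
natural in the pair. This identifies the groups and the maps $\xi$,
$\zeta$.

{\em The map $\beta$.} In both constructions, $\beta$ is the map to
$HC_\idot(NE)$ induced by $N$, followed by an identification
$HC_\idot(M)\cong HC_{\idot+1}(\K(M,0))$ for $M=NE$. Both
identifications come from natural chain maps defined for all cyclic
modules $M$. So they differ by an automorphism of the universal
$\delta$-functor $HC_\idot$, that is, by a scalar independent of $A$.
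The relation $\zeta\xi\beta=B$ forces this scalar to be $1$.

{\em The map $C$.} Write $L(W)=L^\idot\pi^p_!W$, index truncations
homologically, and fix $i\geq1$. Kaledin's map comes from a natural
coaction $a:L(W)\to L(W)\otimes\K(k)$ as follows
\cite[Lemmas 3.6 and 4.4]{K1}. Let $\phi:Y\to L(W)$ be a map, with $Y$
in degrees $\geq2i$. If the generator $\varepsilon\in H^1(\Z/p\Z,k)$
kills the image of $H_{2i}(\phi)$, then for degree reasons, $a\phi$
lifts uniquely to $\tau_{\geq2i}L(W)\otimes\K(k)$. This gives a map
$$
c_\phi:Y\longrightarrow H_{2i}(\Z/p\Z,W)[2i]\otimes\K(k),
$$
which by uniqueness is natural in $Y$ and $W$. His $C$ is obtained
from $W=E$ and $Y=\K(E,\Ker N)[2i]$, with
$H_{2i}(\Z/p\Z,E)=\Ker N/xE\cong I$.

Take instead $W=\Ker x^2$ and $Y=\K(Q_3)[2i]$. The condition on
$\varepsilon$ holds, because $H_{2i}(Y)$ comes from the trivial
submodule $\Ker x$. The inclusion $W\to E$ and the projection $W\to I$
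of \eqref{ses} induce the same map from $H_{2i}(\Z/p\Z,W)=W/xW$ to
$I$. By naturality, the restriction of Kaledin's map to $\K(Q_3)$ is
therefore our projection $\K(Q_3)\to\K(I)$, followed by his map for
the module $I$. As $\sigma$ is trivial on $I$, this last map is
$\id_I\otimes e$ for an endomorphism $e$ of $\K(k)$ in the derived
category. The coaction is counital, so $e$ is the identity on $H_0$.
Finally, $\Hom(\K(k),k[1])$ is dual to $HC_1(\K(k))=HH_1(k)=0$, so
$e=\id$.
\end{proof}

\end{document}
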